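# Large Geons and Their Maximum Mass in Five-Dimensional Anti-de Sitter Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geons are smooth, horizonless vacuum solutions with a helical symmetry, which have been studied perturbatively and numerically. We prove that in five dimensions the SU(2)-invariant normal modes of anti-de Sitter spacetime extend to global branches of exact geons. Each branch contains geons of every mass up to $98.9\,L^2/G$ and ends on an extremal rotating black hole. We also prove that all geons of this type obey a universal bound on their mass. Some open questions are listed at the end.

## 1 Introduction

In five dimensions, anti-de Sitter spacetime (AdS) has the metric
$$ds^2=-\cosh^2\!\rho\,dt^2+d\rho^2+\sinh^2\!\rho\,(\sigma_1^2+\sigma_2^2+\sigma_3^2).\tag{1.1}$$
The $\sigma_i$ are left-invariant one-forms on the unit three-sphere, with $d\sigma_1=2\sigma_2\wedge\sigma_3$ and cyclic permutations. We set the AdS radius $L$ and Newton's constant $G$ to one, so Einstein's equation is $R_{ab}=-4g_{ab}$. The conformal boundary is held fixed to be the round $\mathbb R\times S^3$, and waves reflect from it.

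Small perturbations of AdS can collapse after many reflections [1]. Dias, Horowitz and Santos [2] argued that a single gravitational mode can instead extend to a time-periodic solution, a *geon*. Horowitz and Santos [3] constructed a family of geons numerically in four dimensions and asked whether geons have a maximum mass. Further families were found numerically [4] and to fifth order in perturbation theory [5]. Rigorous time-periodic solutions have been obtained for model wave equations at small amplitude [6].

The closest earlier work is that of Ishii and Murata [7], who found that in five dimensions the problem reduces to ordinary differential equations. In our variables their ansatz is
$$ds^2=-N^2d\tau^2+d\rho^2+r^2\left(e^{-2u}\sigma_1^2+e^{2u}\sigma_2^2\right)+c^2(\sigma_3+h\,d\tau)^2,\qquad r=Re^{-v},\quad c=Re^{2v},\tag{1.2}$$
where $N,R,u,v,h$ depend only on $\rho$. From now on, a *geon* is a smooth solution of this form on $\mathbb R\times\mathbb R^4$, with $u\not\equiv0$, such that as $\rho\to\infty$
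$$R'/R,\ N'/N,\ N/R\to1,\qquad h\to\Omega,\qquad u,v,u',v',h'\to0.\tag{1.3}$$
The Killing field $\partial_\tau$ is helical, with angular velocity $\Omega$. The *nodes* of the geon are the zeros of $u$ in $\rho>0$. The mass and angular momentum of [7] become
$$E=\tfrac{3\pi}{8}m(\infty),\quad J=\tfrac{\pi}{8}Q(\infty),\qquad m=R^2(1+R^2-R'^2),\quad Q=R^3c^2h'/N.\tag{1.4}$$
These geons were computed numerically in [7], where the largest example displayed has $E=15.3$ and $J=11.8$. Their linear stability was studied in [8]. As far as we know, neither their range of existence nor their endpoint has been determined.

The ansatz also contains the Myers–Perry–AdS black hole with equal spins [9, 7]:
$$u=0,\quad c^2=r^2+\frac{2\mu a^2}{r^2},\quad r'^2=1+r^2-\frac{2\mu(1-a^2)}{r^2}+\frac{2\mu a^2}{r^4},\quad Nc=rr',\quad Q=8\mu a.\tag{1.5}$$
The extremal black hole with horizon at $r^2=x$ has
$$E_{\rm ext}=\tfrac{\pi}{8}x(6+13x+8x^2),\qquad J_{\rm ext}=\pi x(1+x)\sqrt{x(1+2x)/2}.\tag{1.6}$$
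One of these plays a special role. We write
$$x_*=1+\sqrt{8/3},\qquad E_*=E_{\rm ext}(x_*)\approx98.9,\qquad J_*=J_{\rm ext}(x_*)\approx86.3.\tag{1.7}$$

**Theorem.**

**(a)** *There is a constant $M$ such that every geon, with any number of nodes, has $E\le M$ and $|J|\le M$.*

**(b)** *For each $p\ge0$, a connected branch $\mathcal C_p$ of geons with $p$ nodes bifurcates from AdS at $\Omega=(3+p)/2$. It contains geons with every $J\in(0,J_*)$, and geons with every $E\in(0,E_*)$.*

**(c)** *The branch $\mathcal C_p$, with its bifurcation point included, is not compact. Every sequence on it that leaves all compact sets has a subsequence along which $N(0)\to0$ and the metric converges to the exterior of an extremal Myers–Perry–AdS black hole with $x\ge x_*$. The charges $E$ and $J$ converge to those of the black hole.*

Thus infinitely many geons have any given $J\in(0,J_*)$, the redshift on each branch is unbounded, and the supremum of the masses is finite and at least $E_*$. This answers the question of [3] for the geons (1.2). We make no claim about four dimensions.

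Several ideas are borrowed. Labelling global branches by nodes is due to Rabinowitz [10]. Testing an extremal throat against the Breitenlohner–Freedman bound is standard; see [11] for Myers–Perry black holes. Branches that end on extremal black holes are familiar from gravitating monopoles [12].

## 2 Perturbative analysis

### 2.1 Field equations

Define
$$V=NR^3,\quad H=R'/R,\quad n=N'/N,\quad\theta=n+3H,\quad Df=f''+\theta f'=(Vf')'/V,$$
$$S=\sinh2u,\quad C=\cosh2u,\quad w=2C-e^{6v},\quad\tilde r=r\sqrt C,$$
$$\omega=h/N,\quad\gamma=c\omega,\quad q=ch'/N,\quad\kappa=2\omega S,\quad y=\sqrt{u'^2+\kappa^2}.$$
The nonzero components of the extrinsic curvature of a slice of constant $\tau$ are $q/2$ and $\kappa$. The field $\partial_\tau$ is spacelike where $|\gamma|>1$. Note that $Q=R^3cq$ and $\omega'=q/c-n\omega$. The three-spheres have scalar curvature
$$\mathcal R=\frac{8C}{r^2}-\frac{2c^2}{r^4}-\frac{8S^2}{c^2}=\frac{8-2w^2}{c^2}.$$
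Einstein's equations are
$$\begin{aligned}D\log N&=4+\tfrac12q^2+2\kappa^2,&D\log r&=4+4C/r^2-2c^2/r^4,\\ D\log c&=4+2c^2/r^4-8S^2/c^2-\tfrac12q^2,&Du&=4Sw/c^2-4\omega C\kappa,\\ Q'&=8R^3S\kappa,\end{aligned}\tag{2.1}$$
together with the constraint
$$6H'+12H^2+2y^2+6v'^2+\tfrac12q^2=12+\mathcal R.\tag{2.2}$$
If the metric is divided by $\ell^2$, the only change is that the constant terms $4$ and $12$ are multiplied by $\ell^2$. The quantities $u,v,\gamma,R'$ are invariant under this rescaling.

We will often regard the equation for $u$ as linear:
$$Du+\mathcal Pu=0,\qquad\mathcal P=\frac Su\left[\frac{8C(\gamma^2-1)}{c^2}+\frac4{r^2}\right].\tag{2.3}$$
Linear combinations of (2.1) and (2.2) give
$$D\log R=4+\tfrac13\left(\mathcal R-\tfrac12q^2\right),\qquad 3R^2Dv=4e^{8v}-4Ce^{2v}-8S^2e^{-4v}-\tfrac12R^2q^2,\tag{2.4}$$
$$\left(\frac{R'}N\right)'=-\frac{2R}{3N}(y^2+3v'^2),\qquad m'=\frac{R^4H}{3}\left[\frac6{R^2}-\mathcal R+\frac{q^2}2+2y^2+6v'^2\right].\tag{2.5}$$
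Also, $Qh=Vq\gamma$ and $(Qh)'=V(q^2+4\kappa^2)$. Integrating the first equation of (2.1) from a regular center therefore gives
$$n=\tfrac12q\gamma+\frac4V\int_0^\rho V.\tag{2.6}$$

For $v\ge0$ we have
$$\mathcal R\le6/R^2,\qquad\mathcal R\le6/\tilde r^2,\tag{2.7}$$
and the second inequality is strict unless $u=v=0$. To prove these, put $b=e^{6v}\geq 1$. If $b\ge2$, then $R^2\mathcal R\le8b^{-2/3}<6$. If $b\le2$, then $w\ge2-b\ge0$, so $R^2\mathcal R\le8e^{2v}-2e^{8v}\le6$. Next, $\tilde r^2\mathcal R=C(8C-2b-8S^2/b)$. For $|S|\ge\frac12$ this is at most $8C(C-|S|)<6$. For $|S|\le\frac12$ it decreases with $b$, so it is at most $6C-8C^2(C-1)\le6$.

### 2.2 The center and infinity

We use Proposition 1 of [13]. Consider a system
$$s\,\partial_s\mathbf x=s\,\mathbf F(s,\mathbf x,\mathbf z),\qquad s\,\partial_sz_i=-\nu_iz_i+s\,G_i(s,\mathbf x,\mathbf z),$$
with $\nu_i>0$ and analytic $\mathbf F,G_i$. For each $\mathbf x(0)$ it has a unique local solution with $\mathbf z(0)=0$, and this solution is analytic in $s$ and $\mathbf x(0)$.

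At the center take $s=R^2$, and let a dot denote $R\,d/dR$. Equations (2.3)–(2.5) and the equations for $Q$ and $h$ have the above form, with
$$\mathbf x=\left(\frac{\dot u+4u}s,\frac{\dot v+4v}s,\omega R'\right),\quad\mathbf z=\left(\frac{\dot u-2u}s,\frac{\dot v-2v}s,\frac{R'^2-1}s-1,\frac Q{s^3}\right),\quad\nu=(3,3,2,3).$$
The remaining equation follows from the Bianchi identity. Up to rescaling $\tau$, regular solutions are thus labelled by three numbers:
$$u=\xi R^2+\dots,\qquad v=\eta R^2+\dots,\qquad\omega(0)=\omega_0.$$
The metric is smooth at the center because $R^2\sigma_i$ and $R\,dR$ are smooth one-forms on $\mathbb R^4$. The same argument gives analytic dependence on the factor $\ell^2$, including at $\ell=0$.

For large $\rho$, regard (2.1) as an autonomous system for $(1/R,u',v',H,n,q,\omega,u,v)$. It has a plane of equilibria, on which $H=n=1$, $u$ and $v$ are arbitrary, and the other variables vanish. The transverse eigenvalues are $-1,-1,-4,-4,-4,-4,-8$. By stable manifold theory [14], the basin of attraction is open, convergence is exponential and locally uniform, and the limit depends smoothly on the initial point.

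Let $\mathcal O$ be the open set of parameters $(\xi,\eta,\omega_0)$ whose solutions enter this basin. Let $f$ be the solution of (2.3) with $f\sim R^2$ at the center, so that $u=\xi f$. Then
$$\mathcal F(\xi,\eta,\omega_0)=\big(f(\infty),v(\infty)\big)$$
is a smooth map on $\mathcal O$. Geons are exactly its zeros with $\xi\ne0$.

At infinity $\mathcal P=O(R^{-2})$. So at a zero of $\mathcal F$, the function $f$ is asymptotic to a nonzero multiple of $R^{-4}$. It follows that $Q$ converges, $v=O(R^{-4})$ and $m$ converges. These estimates are locally uniform, and interior zeros of $f$ are simple. Hence $E$ and $J$ are continuous on $\mathcal F^{-1}(0)$, and the number of nodes of $f$ is locally constant there.

Finally, apply the proposition with $s=R^{-2}$, $\mathbf x=(R^4\dot u,R^4\dot v,m,Q,\omega R')$, $\mathbf z=R^4(\dot u+4u,\dot v+4v)$ and $\nu=(2,2)$. It shows that these quantities are analytic in $R^{-2}$, so geons have a smooth conformal boundary. Since $R^4u$ has a nonzero limit, the boundary stress tensor oscillates with frequency $4\Omega$ in the nonrotating frame.

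### 2.3 Normal modes of AdS

At a zero of $\mathcal F$ with $\xi=0$ we have $u=Q=0$. The maximum principle applied to (2.4) gives $v=0$, so the metric is AdS and $\Omega=\omega_0$. The solution of (2.3) is then [7]
$$f=\frac{R^2}{(1+R^2)^{2\omega_0}}\,{}_2F_1(1-2\omega_0,3-2\omega_0;4;-R^2),\qquad f(\infty)=\frac6{\Gamma(3-2\omega_0)\Gamma(3+2\omega_0)}.\tag{2.8}$$
For $\omega_0\ge0$, the zeros of $f(\infty)$ are simple and lie at $\Omega_p=(3+p)/2$, where $f$ has $p$ nodes.

At these points $\partial v(\infty)/\partial\omega_0=0$. Also $\partial v(\infty)/\partial\eta>0$, because the regular solution of $Dv=8v/R^2$ is monotonic. So $(\eta,\omega_0)=(0,\Omega_p)$ is a nondegenerate zero of $\mathcal F(0,\cdot,\cdot)$.

### 2.4 Perturbations of an extremal throat

Consider a solution of the rescaled equations, with $\ell\ge0$, for which $H=0$ and $n\ge0$ on a half-line $\rho\ge0$. By (2.5), $y=v'=0$. Hence $u,v,q$ are constant and $\omega S=0$.

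If $S\ne0$, then $\omega=q=0$, and the equation for $u$ gives $w=0$. The constraint then reads $0=12\ell^2+8/c^2$, which is impossible. So $u=0$. With $x=\ell^2r^2$, the equations for $r$ and $c$ give
$$c^2=2(1+x)r^2,\qquad r^2q^2=8(1+2x).$$
This is the throat of the extremal black hole (1.6). From $n'=4\ell^2+\frac12q^2-n^2$ and $\omega'=q/c-n\omega$ we find, as $\rho\to\infty$,
$$r^2n^2\to4(1+3x),\qquad r^2\omega^2\to\frac{1+2x}{(1+x)(1+3x)},\qquad r^2\mathcal P\to\frac{8(2+3x)}{1+3x}.\tag{2.9}$$
If the solution is bounded on the whole line and $H\equiv 0$, these quantities are constant.

Solutions of (2.3) have infinitely many zeros if $\mathcal P>n^2/4$ in the limit, that is, if the Breitenlohner–Freedman bound is violated. By (2.9), this condition is
$$8(2+3x)>(1+3x)^2,\qquad\text{or equivalently}\qquad x<x_*.\tag{2.10}$$

## 3 A maximum mass for geons

In this section we prove part (a). The idea is that a geon cannot store gravitational waves at large radius. The letter $K$ denotes positive constants that are the same for all geons and may change from line to line.

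### 3.1 Elementary bounds

Reversing $\tau$ if necessary, we take $\omega_0\ge0$. Since $h'=NQ/(R^3c^2)$ and $Q'=16R^3S^2h/N$, both $h$ and $Q$ are nonnegative and nondecreasing. By (2.6), $n\ge0$.

The right side of the equation for $v$ in (2.4) is negative when $v<0$. So $v$ has no negative minimum, and $v\ge0$. By (2.5), $R'/N$ decreases to $1$. By (2.5) and (2.7), $m$ then increases from $0$. Thus
$$r\le R\le c,\qquad0<N\le R'\le\sqrt{1+R^2}.\tag{3.1}$$

Put $T=\frac12q^2+2w^2/c^2$ and $d=\min(R(\rho),1)$. Integrating (2.2) and using $0<H\le\sqrt2/d$ gives
$$\int_\rho^{\rho+d}\left(2y^2+6v'^2+T\right)\le\frac{29}d.\tag{3.2}$$
On this interval $u$, $v$ and $\log R$ each change by less than $4$.

Two more facts are needed. First, $n'\ge4-n^2-3Hn>1$ whenever $R\ge1$ and $n\le\frac12$. Hence $n\ge\frac12$ for $R\ge e$. Second, $\kappa'=4\omega Cu'-n\kappa+2Sq/c$. Combining this with the equation for $u$ cancels the terms containing $\omega$:
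$$yy'=-ny^2-3Hu'^2+\frac{2S}c\left(\frac{2wu'}c+q\kappa\right).\tag{3.3}$$
The last bracket is at most $y\sqrt{2T}$ in absolute value.

### 3.2 Decay at large radius

Let $R_1\ge e$ be a large constant. Suppose that $R\ge R_1$ and $|u|\le40$ on $[\rho_0,\infty)$. There (3.3) gives
$$y'\le-\tfrac12y+\frac K{R_1}|u|\sqrt T.\tag{3.4}$$
Let $\|y\|=\int_{\rho_0}^\infty e^{(\rho-\rho_0)/4}y\,d\rho$, which is finite by §2.2. Since $|u(\rho)|\le\int_\rho^\infty y$, Fubini's theorem and (3.2) give
$$\int_{\rho_0}^\infty e^{(\rho-\rho_0)/4}|u|\sqrt T\,d\rho\le K\|y\|.$$
Multiplying (3.4) by the weight and integrating, we get $\frac14\|y\|\le y(\rho_0)+K\|y\|/R_1$. For large $R_1$ this implies $|u(\rho_0)|\le\|y\|\le8y(\rho_0)$. The same argument applies at every later point.

By (3.2), $y<4$ somewhere in $[\rho_0,\rho_0+1]$, and so $|u(\rho_0)|<36$. Continuing inward from infinity, we conclude that
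$$|u|\le40,\qquad|u|\le8y\qquad\text{whenever }R\ge R_1.\tag{3.5}$$

Choose $\rho_1$, within unit distance beyond $R=R_1$, at which $2y^2+6v'^2+T\le29$. If $R_1$ is large enough, (3.2), (3.4) and (3.5) give
$$y\le Ke^{-(\rho-\rho_1)/4}\qquad(\rho\ge\rho_1).\tag{3.6}$$
We now fix $R_1$.

At $\rho_1$ we have $e^{6v}\le2C+|w|\le K+Ke^{2v}$, so $v$ and $Q$ are bounded there. Since $Q'\le KR^3y^2$, (3.6) gives $Q\le KR^3$ beyond $\rho_1$, and hence $Rq\le K$. At an interior maximum of $v$, (2.4) gives $4e^{8v}\le4Ce^{2v}+8S^2+K$. Thus $v\le K$ beyond $\rho_1$, and $T$ and $|Dv|$ are at most $K/R^2$.

Write $o(1)$ for a quantity that tends to zero as $R\to\infty$, *uniformly over all geons*. Because $H\le\sqrt2$, a large ratio of radii forces a large proper distance. So (3.5) and (3.6) give $u,y=o(1)$. The equation $v''+\theta v'=O(R^{-2})$, with $\theta\ge\frac12$, gives $v'=o(1)$. Then
$$H'=2(1-H^2)+o(1),\qquad n'=4-3Hn-n^2+o(1).$$
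Since $H$ and $n$ are positive, these Riccati equations imply $H=1+o(1)$ and $n=1+o(1)$.

### 3.3 The mass bound

Equations (3.3), (3.5) and (2.1) now give
$$(Vy^2)'=V\left[2\kappa^2-4u'^2+o(1)y^2\right],\qquad(Vuu')'=V\left[u'^2-\kappa^2+o(1)y^2\right].$$
So there is a universal radius $R_2$ beyond which
$$(Vy^2+3Vuu')'\le-\tfrac12Vy^2,\qquad H\ge\tfrac12,\qquad n\le2H.$$
For the rest of this section, rescale $\tau$ so that $N=1$ at $R=R_2$. Then $R^3\le V\le KR^5$ for $R\ge R_2$. All integrals below are over this region, and the boundary terms at infinity vanish by §2.2.

Integrating the first inequality gives $\int Vy^2\le K$, and hence $\int Vu^2\le K$. From $Q'\le KVy^2$ we get $Q(\infty)\le K$, which bounds $J$. It follows that $q\le KR^{-4}$ and $\int Vq^2\le K$.

Next, (2.4) gives $3R^2Dv\ge24v-Ku^2-\frac12R^2q^2$. Multiplying by $Vv/R^2$ and integrating by parts,
$$\int V\left(3v'^2+\frac{24v^2}{R^2}\right)\le K+K\int V(u^2+q^2)\le K.$$

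Finally, $6-R^2\mathcal R\le K(u^2+v^2)$ because $u$ and $v$ are bounded. Also $R^4H=VR'/N\le KV$ because $R'/N$ decreases. So (2.5) shows that $m$ increases by at most $K$ beyond $R_2$. At $R_2$ we have $m\le R_2^2+R_2^4$. This proves part (a).

## 4 Nonperturbative construction of geons

In this section we obtain the branches from degree theory and show that they can end only by forming an extremal throat. We return to the normalization (1.3).

### 4.1 The branches

Equations (2.1) imply the identity
$$D\log(N\tilde rc)=12+\frac4{\tilde r^2}+\frac{2u'^2}{C^2}.$$
Define
$$\psi=\log\frac{\tilde rc}{R^2}=v+\tfrac12\log C,\qquad\chi=\log\frac{\tilde r\gamma}R,$$
the latter when $\omega_0>0$. The function $\psi\geq0$ measures the squashing of the three-spheres. It controls both $|u|$ and $v$, and vanishes only when $u=v=0$. Combining the identity with (2.4), (2.6) and $h'/h=q/\gamma$ gives
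$$\psi'+\tfrac12q\gamma=\frac1V\int_0^\rho V\left[\frac4{\tilde r^2}-\frac{2\mathcal R}3+\frac{2u'^2}{C^2}+\frac{q^2}3\right]\ge0,\tag{4.1}$$
$$\chi'-q\,\frac{1-\gamma^2}{\gamma}=\frac1V\int_0^\rho V\left[\frac4{\tilde r^2}-\frac{\mathcal R}3+\frac{2u'^2}{C^2}+\frac{q^2}6\right]\ge\frac1V\int_0^\rho\frac{2V}{\tilde r^2}.\tag{4.2}$$
The inequalities use (2.7). Neither formula contains the cosmological constant.

The map $\mathcal F$ has no zero with $\omega_0=0$. For such a zero $q=0$, so $\psi$ would be nondecreasing and would vanish at both ends. This forces $u=v=0$, and then $f(\infty)\ne0$ by (2.8).

Let $\mathcal C_p$ be the connected component of $\mathcal F^{-1}(0)\cap\{\xi\ge0\}$ containing $(0,0,\Omega_p)$. On it $\omega_0>0$ and $f$ has $p$ nodes. So it meets $\xi=0$ at that point only.

The Leray–Schauder continuation principle [15] states that on a compact component, the local degrees of $\mathcal F(0,\cdot,\cdot)$ at the points with $\xi=0$ sum to zero. Here the only such degree is $\pm1$, by §2.3. Hence **$\mathcal C_p$ is not compact**.

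### 4.2 Bounds in the interior

We first show that *once $\gamma$ reaches $1$, it remains at least $1$.* Put $\Xi=V(c'/c-n)+Qh$. Then
$$\gamma'=\frac{\gamma\Xi}V+q(1-\gamma^2),\qquad\Xi'=V\left[\frac{2c^2}{r^4}+\frac{8S^2(\gamma^2-1)}{c^2}\right].\tag{4.3}$$
At the first point where $\gamma=1$ we have $\gamma'\ge0$, so $\Xi\ge0$ and $\Xi'>0$. After that point, $\Xi>0$ keeps $\gamma$ above $1$, and $\gamma\ge1$ keeps $\Xi$ increasing.

Next we show that $\psi\le K$ everywhere. By §3.2 it suffices to consider $R\le R_2$, where $d$ in (3.2) is comparable to $R$.

- By (3.2), each interval $[\rho,\rho+d]$ contains a point at which $|2C-e^{6v}|\le Ke^{2v}$. There $C$ and $e^{6v}$ are comparable. Since $u$ and $v$ change by bounded amounts on the interval, $c/K\le\tilde r\le Kc$ at every point.

- If $\gamma(\rho)\ge1$, then $\kappa^2\ge4S^2/c^2$ on the whole interval. By (3.2), it contains a point at which $|S|\le Ke^{2v}\le KC^{1/3}$. So $\psi(\rho)\le K$.

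- It remains to treat $(0,\rho_e]$, where $\rho_e$ is the first point at which $\gamma=1$ or $R=R_2$. Both $\psi$ and $\chi$ are bounded above at $\rho_e$. By (4.2), $\chi$ is increasing on this interval, so $\gamma\le KR/\tilde r\le Ke^{-\psi/2}$. Hence $\gamma\le\frac12$ wherever $\psi$ exceeds a universal constant $\psi_0$. At such points, (4.1) and (4.2) give
$$(e^\psi)'\ge-\frac{\tilde rc}{2R^2}\,q\gamma,\qquad(e^{2\chi})'\ge\frac{3\tilde r^2}{2R^2}\,q\gamma.$$
So $e^\psi+Ke^{2\chi}$ is nondecreasing there. Following it outward until $\psi=\psi_0$ or $\rho=\rho_e$ gives $\psi\le K$.

The other variables can now be bounded for $R\le2R_2$. Since $Q$ is increasing, (3.2) gives $Rq\le K$. We also have $n'\le4+\frac12q^2+2\kappa^2-n^2$. On a preceding interval of length $R/K$, the source in this Riccati inequality has integral at most $K/R$, so $Rn\le K$.

On $[\rho,\rho+d]$, therefore, $N$ and $V$ change by bounded factors, while $h$ increases. Thus $\mathcal P\ge\omega(\rho)^2/K-K/R^2$ there. By Sturm comparison, $u$ has at least $R\omega/K-K$ zeros on the interval. For a geon with $p$ nodes this bounds $\gamma$. Equations (2.3), (2.4) and (3.2) then bound $Ru'$ and $Rv'$. In summary, with a constant depending only on $p$,
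$$|u|,\ v,\ R',\ Rn,\ Rq,\ \gamma,\ R|u'|,\ R|v'|\ \le K_p\qquad(R\le2R_2).\tag{4.4}$$
These bounds are scale invariant. They allow us to extract smooth limits of rescaled geons.

### 4.3 Compactness in the absence of a throat

*A sequence of geons in $\mathcal C_p$ with $R'\ge\epsilon>0$ everywhere has a subsequence converging in $\mathcal C_p$.*

Suppose first that $|\xi|+|\eta|+\omega_0^2\to\infty$, and call this quantity $\ell^{-2}$. Divide the metric by $\ell^2$. By §2.2 and (4.4), a subsequence converges to a solution on $[0,\infty)$ with zero cosmological constant. It has a regular center with $|\xi|+|\eta|+\omega_0^2=1$, and it satisfies (4.4) and $\epsilon\le R'\le1$. Since $R$ is comparable to $\rho$ and $\theta\le K_p/\rho$,
$$\frac1V\int_{\rho/2}^\rho\frac V{R^2}\ge\frac\delta\rho\tag{4.5}$$
for some $\delta>0$. There are three cases, and each is impossible.

1. *$\omega_0=0$.* Then $q=0$ and $(\xi,\eta)\ne0$. By (4.1), $\psi$ is positive and nondecreasing. The strict form of (2.7) then bounds the bracket in (4.1) below by a positive multiple of $R^{-2}$ for $\rho\ge1$. By (4.5), $\psi\to\infty$, contradicting (4.4).

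2. *$\omega_0>0$ and $\gamma<1$ everywhere.* Then (4.2) and (4.5) give $\chi\to\infty$, contradicting (4.4).

3. *$\omega_0>0$ and $\gamma$ reaches $1$.* By (4.3), $\gamma\ge1$ from then on, so $\mathcal P\ge8/R^2$. If $u\not\equiv0$, it has at most $p$ zeros, because simple zeros persist under approximation. Beyond the last zero, (2.3), (2.4) and (2.7) give
$$(-Vu'/u)'\ge8V/R^2\ge4(VH)'.$$
Since $VH=NR^2R'\to\infty$, we eventually have $-u'/u\ge3H$. So $u=O(R^{-3})$, which is also true if $u\equiv0$. Then $Q'=16R^3\omega S^2=O(R^{-4})$, so $Q$ is bounded and $q=O(R^{-4})$. With zero cosmological constant, (2.6) reads $n=q\gamma/2$, so $N$ is bounded. But $h\ge h(0)>0$, and hence $\gamma=ch/N\to\infty$. This contradicts (4.4).

The parameters are therefore bounded, and a subsequence of them converges. By (4.4) and §3.2, the limiting solution exists for all $\rho$, has $R\to\infty$, and approaches the plane of equilibria of §2.2. (Here $\omega\to0$ follows from $\omega'=q/c-n\omega$.) So the limit lies in $\mathcal O$, and by continuity it lies in $\mathcal C_p$.

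### 4.4 The endpoint

Take a sequence in $\mathcal C_p$ that leaves all compact sets. By §4.3, after passing to a subsequence there are points $\rho_k$ with $R'(\rho_k)\to0$. They lie in $R\le R_2$. By (3.1), $N(0)\le N(\rho_k)\le R'(\rho_k)\to0$.

**A throat forms.** Center the solutions at $\rho_k$ and rescale by $\ell=R(\rho_k)$. By (4.4), a subsequence converges to a solution with $H\ge0$ and $H(0)=0$. Equation (2.5) implies $H'\le nH$, so $H=0$ for $\rho\ge0$. In particular, the convergence holds on every interval $[0,\rho]$.

By §2.4 the limit is an extremal throat, with some parameter $x\ge0$. The coefficients of (2.3) converge as well. If $x<x_*$, then (2.10) would force the geons to have more than $p$ nodes for large $k$. Hence $x\ge x_*$, and $R(\rho_k)$ does not tend to zero.

**The exterior has $u=0$.** Now center the unscaled solutions at $R=R_2$, where $H\ge\frac12$. The points $\rho_k$ recede to $-\infty$. A subsequence converges to a solution on the whole line. As in §4.3, this solution lies in the basin of §2.2, so it is asymptotically AdS, and $E$ and $J$ converge to its charges.

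As $\rho\to-\infty$, $R$ decreases to a limit that is at least the radius of the throat just found. Since $H$ is integrable there and $H'$ is bounded, $H\to0$. Every limit of translates is therefore a bounded throat on the whole line, and its parameter $x\ge x_*$ is fixed by the limiting radius. By §2.4, $u\to0$, while $\theta$ and $\mathcal P$ tend to positive constants.

Both characteristic exponents of (2.3) then have negative real part. So every nonzero solution is unbounded as $\rho\to-\infty$. Hence $u\equiv0$ in the limiting exterior.

**The exterior is Myers–Perry.** Put $\alpha=r'/r$, $\beta=c'/c$, and
$$Z=2\alpha(n+\beta)-4-\frac4{r^2}+\frac{2c^2}{r^4},\qquad W=r^2c^2-r^4.$$
For $u=0$ the constraint can be written as $2\alpha^2+4\alpha(n+\beta)+2n\beta+\frac12q^2=12+\mathcal R$. Using it to eliminate $q$ from (2.1) gives
$$\alpha'=(n+\beta-2\alpha)\alpha-Z,\qquad(\alpha+\beta)'=(n-\beta)(\alpha+\beta)+Z.$$
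Together with $D\log(Nc)=8+2c^2/r^4$, these imply
$$Z'+2\theta Z=2W'/r^6,\qquad W''-\theta W'=(2r^2c^2+4r^4)Z.$$
Therefore
$$(VZW')'=V\left[2W'^2/r^6+(2r^2c^2+4r^4)Z^2\right]\ge0.\tag{4.6}$$

As $\rho\to-\infty$, $V\to0$ while $Z$ and $W'$ stay bounded. As $\rho\to+\infty$, $W=r^4(e^{6v}-1)$ is analytic in $R^{-2}$, so $W'=O(R^{-2})$. The equation for $Z$ then gives $Z=O(\rho R^{-8})$. Thus $VZW'$ vanishes at both ends, and (4.6) forces $Z=W'=0$.

So $c^2=r^2+W/r^2$ with $W$ constant, and the equation for $\alpha$ gives $Nc=rr'$. The equation for $\log r$ now integrates to
$$r'^2=1+r^2-\frac{\rm const}{r^2}+\frac W{r^4},$$
and the constraint fixes $Q$. This is the black hole (1.5). Its horizon is at infinite distance, so it is extremal. This proves part (c).

The functions $E$ and $J$ are continuous on the connected set $\mathcal C_p$ and vanish at the bifurcation point. By §4.1 and part (c), along some sequence they tend to $E_{\rm ext}(x)\ge E_*$ and $J_{\rm ext}(x)\ge J_*$. They therefore take every value in $(0,E_*)$ and $(0,J_*)$, respectively. This proves part (b).

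## 5 Discussion and open questions

Each branch of the geons (1.2) starts as a linear gravitational wave and ends as an extremal black hole. It cannot end on a small black hole, because a long throat with $x<x_*$ would force too many nodes. It cannot reach arbitrarily large mass, because waves at large radius must decay.

The data of [7] are consistent with this picture. Their geon with $J=11.8$ has $E=15.3$, while (1.6) gives $E\approx15.6$ for the extremal black hole of the same angular momentum. The theorem shows that this branch continues to more than seven times that angular momentum.

Several questions remain open.

1. *Do the branches end exactly at $x_*$?* We proved only that $x\ge x_*$. The wavelength of the oscillations in the throat diverges as $x\uparrow x_*$, which suggests equality, but this is not a proof.

2. *What is the value of the maximum mass?* The supremum is finite and at least $E_*$, but our estimates give no useful upper bound. We also have not shown that it is attained.

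3. *Is each branch a single smooth curve?* Degree theory gives connectedness. It does not exclude turning points or secondary bifurcations.

4. *Are geons near the endpoint stable?* Narrow windows of instability were found numerically in [8], and a long throat may support further unstable modes.

5. *Do the four-dimensional geons of [3] behave in the same way?* They have only one Killing field, so their equations are partial differential equations of mixed type. The methods used here do not apply to them.
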